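\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\definecolor{defcolor}{rgb}{0.6,0.1,0.2}
\newcommand{\defin}[1]{\emph{\textcolor{defcolor}{#1}}}
\newcommand{\tmu}{\operatorname{tree-}\!\mu}
\newcommand{\pmu}{\operatorname{path-}\!\mu}
\newcommand{\sm}{\smallsetminus}

\title{\MakeUppercase{Chromatic Number and Induced Matching Treewidth}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graph has induced matching treewidth at most $k$ if it has a tree decomposition in which no bag meets every edge of an induced matching of size $k+1$. We show that such a graph with clique number $\omega$ has chromatic number at most $(\omega+1)^{2k^2+8k}$. Classes of bounded induced matching treewidth are therefore polynomially $\chi$-bounded, which settles a problem left open by Abrishami et al. When the decomposition is a path, we obtain the bound $6\omega^{2k+1}$, whose degree is optimal up to a constant factor. The step from paths to trees adapts the oldest-first rule that Miraftab, Morin, and Yuditsky use to construct sparse cycle bases.
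\end{abstract}

\section{Introduction}

An \defin{induced matching} in a graph\footnote{Graphs in this paper are finite and have no loops or parallel edges. We write $\chi(G)$ for the chromatic number of $G$, $\omega(G)$ for the size of its largest clique, and $G[X]$ for the subgraph induced by $X\subseteq V(G)$. A set of vertices is \defin{stable} if no two of them are adjacent.} $G$ is a set of pairwise disjoint edges such that no edge of $G$ joins two of them. For $X\subseteq V(G)$, let $\mu_G(X)$ be the largest size of an induced matching of $G$ in which every edge has at least one endpoint in $X$. The \defin{induced matching treewidth} of $G$, denoted $\tmu(G)$, is the least $k$ for which $G$ has a tree decomposition\footnote{A \defin{tree decomposition} of $G$ assigns a \defin{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that
\begin{enumerate*}[label=(\roman*)]
  \item the nodes whose bags contain any given vertex form a non-empty subtree; and
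  \item the two ends of each edge appear together in some bag.
\end{enumerate*}
It is a \defin{path decomposition} if the tree is a path.} with $\mu_G(B)\le k$ for every bag $B$. Allowing only path decompositions gives the \defin{induced matching pathwidth}, $\pmu(G)$.

A class of graphs is \defin{$\chi$-bounded} if there is a function $f$ with $\chi(G)\le f(\omega(G))$ for every $G$ in the class. It is \defin{polynomially $\chi$-bounded} if $f$ can be taken to be a polynomial. The second property is strictly stronger, even for hereditary classes \cite{bdw}.

Induced matching treewidth was introduced by Yolov \cite{yolov} for its algorithmic uses, and was named and studied further by Lima et al.\ \cite{lima}. It generalizes two families that have long been known to be polynomially $\chi$-bounded. The first consists of the graphs of bounded \defin{tree-independence number} \cite{dms}, which have a tree decomposition with no large stable set in any bag. For these, Ramsey's theorem bounds the size of each bag by a polynomial in $\omega$. The second consists of the graphs with no large induced matching, for which a single bag will do. These are covered by a theorem of Wagon.\footnote{Wagon's bound is $f_k$, where $f_0=1$ and $f_k=\binom{\omega}{2}f_{k-1}+\omega$. An easy induction gives $f_k\le\omega^{2k}$.}

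\begin{thm}[Wagon \cite{wagon}]\label{wagon}
  If $G$ has no induced matching of size $k+1$, then $\chi(G)\le\omega(G)^{2k}$.
\end{thm}

Theorem~\ref{wagon} colours any one bag with polynomially many colours. This alone says little about the whole graph, since there are graphs of arbitrarily large chromatic number that have path decompositions with bipartite bags \cite{seymour}. Lima et al.\ \cite{lima} conjectured that bounded induced matching treewidth nevertheless implies $\chi$-boundedness, and Abrishami et al.\ confirmed this.

\begin{thm}[Abrishami et al.\ \cite{abrishami}]\label{known}
  For every $k$, the class of graphs $G$ with $\tmu(G)\le k$ is $\chi$-bounded.
\end{thm}

Their function is not a polynomial in $\omega$, and they leave open whether a polynomial exists. As far as we know, the problem has remained open since.

Polynomial bounds are known when a complete bipartite graph is also excluded as an induced subgraph, because the tree-independence number is then bounded \cite{abrishami}. See \cite{amr,niu.wang} for quantitative improvements. Very recently, Nikabadi and Rz\k{a}\.zewski \cite{nikabadi} proved $\chi$-boundedness results for more general parameters, defined through branch decompositions. Their general bounds come from repeated use of Ramsey's theorem, and their polynomial bounds again assume an excluded complete bipartite graph. Polynomial $\chi$-boundedness is also known for bounded clique-width \cite{bonamy.pilipczuk} and bounded twin-width \cite{bourneuf.thomasse}. These results do not apply here, since split graphs have $\tmu\le 1$ and unbounded twin-width.

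We solve the problem in two steps. The first, carried out in Section~\ref{proof_of_path}, treats path decompositions and loses only a factor of $6\omega$ compared with Theorem~\ref{wagon}.

\begin{thm}\label{path}
  Every graph $G$ with $\pmu(G)\le k$ and $\omega(G)\le\omega$ has $\chi(G)\le 6\omega^{2k+1}$.
\end{thm}

The second step is our main result, and is carried out in Section~\ref{proof_of_tree}.

\begin{thm}\label{tree}
  Every graph $G$ with $\tmu(G)\le k$ and $\omega(G)\le\omega$ has $\chi(G)\le(\omega+1)^{2k^2+8k}$.
\end{thm}

The idea behind the second step comes from work of Miraftab, Morin, and Yuditsky \cite{mmy} on the basis number of a graph. They sweep a path decomposition while maintaining a spanning forest, whose behaviour on each adhesion is summarized by a small skeleton. Cycles are broken by deleting their oldest edge. As a result, each increase in the load of an edge can be charged to one of the few skeleton edges that were present when that edge was born.

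We use none of their theorems, but we do use this accounting. Our skeleton is a small set of vertices, which we call guards. When a vertex could be assigned to several guards, we assign it to the oldest. Every palette that is in use at a given node can then be charged to the skeleton as it was when one of the current guards was appointed.

\section{The Proofs}

For $X\subseteq V(G)$, we abbreviate $\chi(G[X])$ and $\omega(G[X])$ to $\chi(X)$ and $\omega(X)$. The set of neighbours of $v$ is $N(v)$, and $N[v]:=N(v)\cup\{v\}$. Two vertex sets are \defin{anticomplete} if they are disjoint and no edge joins them.

In a rooted tree, $u\preceq v$ means that $u$ lies on the path from the root to $v$. We then call $u$ an \defin{ancestor} of $v$ and $v$ a \defin{descendant} of $u$, so both terms allow $u=v$. We write $u\prec v$ when also $u\ne v$. We identify a subtree with its set of nodes. The \defin{top} of a subtree is its node closest to the root, and a \defin{leaf} of a subtree is a node of it that has no child in it.

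An \defin{elimination tree} of $G$ is a rooted tree $T$ with $V(T)=V(G)$ in which the two ends of every edge of $G$ are comparable under $\preceq$. The \defin{lifetime} of a vertex $v$ and the \defin{bag} of a node $t$ are
\[
  T_v:=\{v\}\cup\{t: v\preceq t\preceq u\text{ for some }u\in N(v)\}
  \qquad\text{and}\qquad
  B_t:=\{v:t\in T_v\}.
\]
Three facts follow directly from the definitions:
\begin{enumerate}[nosep,label=(L\arabic*)]
  \item\label{l_subtree} $T_v$ is a subtree with top $v$.
  \item\label{l_edge} If $uv\in E(G)$ and $u\prec v$, then $v\in T_u$. In particular, adjacent vertices have intersecting lifetimes.
  \item\label{l_leaf} Every node of $T_v\sm\{v\}$ has a descendant in $T_v\cap N(v)$.
\end{enumerate}
We call $T$ \defin{$k$-narrow} if $\mu_G(B_t)\le k$ for every node $t$. In that case, Theorem~\ref{wagon} gives
\begin{equation}\label{bag_bound}
  \chi(B_t)\le\omega(G)^{2k}\qquad\text{for every node }t.
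\end{equation}
The next lemma is the usual translation between tree decompositions and elimination trees.

\begin{lem}\label{normal}
  Let $G$ be a graph with at least one vertex.
  \begin{enumerate}[nosep,label=(\alph*)]
    \item\label{to_elim} If $\tmu(G)\le k$, then $G$ has a $k$-narrow elimination tree. If $\pmu(G)\le k$, then this tree can be chosen to be a path rooted at one of its ends.
    \item\label{from_elim} If $T$ is an elimination tree of $G$, $T'$ is a subtree of $T$, and $X\subseteq T'$, then $(B_t\cap X:t\in T')$ is a tree decomposition of $G[X]$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For \ref{to_elim}, take a decomposition $(B'_x:x\in V(S))$ that witnesses the bound, and root $S$ at a node with a non-empty bag. If $S$ is a path, first discard any empty bags at its ends and then root it at an end. Let $h(v)$ be the top of the subtree of nodes whose bags contain $v$.

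  Fix a linear order of $V(G)$. Declare $u\prec v$ if $h(u)$ is a proper ancestor of $h(v)$, or if $h(u)=h(v)$ and $u$ comes before $v$. This partial order has a least element, and the predecessors of any vertex form a chain. It is therefore the ancestor order of a rooted tree $T$ on $V(G)$, and it is a linear order if $S$ is a path.

  If $vu\in E(G)$, then some bag contains both $v$ and $u$. Hence $v$ and $u$ are comparable and, if $v\prec u$, then $v\in B'_{h(u)}$. So $T$ is an elimination tree. Now let $v\in B_t\sm\{t\}$, so that $v\preceq t\preceq u$ for some $u\in N(v)$. The node $h(t)$ lies on the path from $h(v)$ to $h(u)$, and $v$ is in the bags at both ends of this path. Hence $B_t\subseteq B'_{h(t)}$, and $T$ is $k$-narrow.

  For \ref{from_elim}, each $v\in X$ appears in the bags indexed by the non-empty subtree $T_v\cap T'$. By \ref{l_edge}, an edge $uv$ of $G[X]$ with $u\prec v$ has both ends in $B_v$.
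\end{proof}

Both proofs use induction on $k$. The following lemma is where $k$ decreases.

\begin{lem}\label{shadow}
  Let $k\ge1$, let $T$ be a $k$-narrow elimination tree of $G$, and let $d\in V(G)$. Then $T_d\sm N[d]$ is the union of a subset of one bag and a set $X$ with $\tmu(G[X])\le k-1$. If $T$ is a path rooted at an end, then also $\pmu(G[X])\le k-1$.
\end{lem}

\begin{proof}
  There is nothing to prove if $T_d=\{d\}$. Otherwise, let $e$ be a leaf of $T_d$. Then $e\ne d$ and, by \ref{l_leaf}, $de\in E(G)$. No proper descendant of $e$ is in $T_d$. So every vertex of $T_d\cap N[e]$ is an ancestor of $e$ and, by \ref{l_edge}, lies in $B_e$.

  It follows that $X:=T_d\sm(N[d]\cup B_e)$ is anticomplete to $\{d,e\}$. Let $t\in T_d$, so that $d\in B_t$. Any induced matching of $G[X]$ whose edges all meet $B_t$ can be extended by $de$ to an induced matching of $G$ with the same property. Hence $\mu_{G[X]}(B_t\cap X)\le k-1$. The lemma now follows from Lemma~\ref{normal}\ref{from_elim} with $T':=T_d$.
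\end{proof}

\subsection{Proof of Theorem~\ref{path}}
\label{proof_of_path}

We cut the path greedily into pieces, each of which is spanned by the lifetime of a single vertex. The vertices whose lifetimes contain a cut point are coloured with Theorem~\ref{wagon}. The others are split into the neighbours and the non-neighbours of the spanning vertex.

\begin{proof}[Proof of Theorem~\ref{path}]
  We use induction on $k$. If $k=0$ or $\omega\le1$, then $G$ has no edges and the result is trivial. So assume that $k\ge1$, $\omega\ge2$, and $V(G)\ne\emptyset$. Let $T$ be a $k$-narrow elimination tree of $G$ that is a path, with its root as the highest node. Every lifetime is an interval of $T$. By Lemma~\ref{shadow}, \eqref{bag_bound}, and the inductive hypothesis,
  \begin{equation}\label{path_shadow}
    \chi(T_d\sm N[d])\le\omega^{2k}+6\omega^{2k-1}\qquad\text{for every }d\in V(G).
  \end{equation}
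  Let $c:=3\omega^{2k}+6\omega^{2k-1}$. Since $\omega\ge2$, we have $\omega c\le6\omega^{2k+1}$, so the theorem follows from the next claim.

  \begin{clm}\label{path_claim}
    For every integer $j\ge0$ and every $X\subseteq V(G)$ with $\omega(X)\le j$, we have $\chi(X)\le jc$.
  \end{clm}

  We prove Claim~\ref{path_claim} by induction on $j$. It is trivial if $X=\emptyset$, which includes the case $j=0$. Otherwise, let $t_1$ be the highest vertex of $X$. Given $t_i\in X$, let $Y_i:=X\cap B_{t_i}$, which contains $t_i$. Let $d_i$ be a vertex of $Y_i$ whose lifetime ends lowest, and let $t_{i+1}$ be the highest vertex of $X$ that lies below all of $T_{d_i}$. If there is no such vertex, we stop and set $m:=i$.

  For convenience, let $t_0$ and $t_{m+1}$ be imaginary nodes above and below all of $T$, and let $Y_{m+1}:=\emptyset$. For $i\in\{1,\ldots,m\}$, let
  \[
    M_i:=\{v\in X\sm Y_{i+1}: t_i\prec v\prec t_{i+1}\}.
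  \]
  The sets $Y_1,\ldots,Y_m,M_1,\ldots,M_m$ cover $X$.

  By the choice of $d_i$, the lifetime of a vertex of $Y_i$ does not contain $t_{i+1}$. It does not contain $t_{i-1}$ either, since the vertex would then be in $Y_{i-1}$ and its lifetime could not contain $t_i$. So this lifetime lies strictly between $t_{i-1}$ and $t_{i+1}$. By \ref{l_edge}, $Y_i$ and $Y_{i'}$ are anticomplete whenever $|i-i'|\ge2$. Together with \eqref{bag_bound}, this gives $\chi(Y_1\cup\cdots\cup Y_m)\le2\omega^{2k}$.

  The lifetime of a vertex of $M_i$ lies strictly between $t_i$ and $t_{i+1}$. So the sets $M_1,\ldots,M_m$ are pairwise anticomplete and can share one palette. By the choice of $t_{i+1}$, we have $M_i\subseteq T_{d_i}\sm\{d_i\}$, so \eqref{path_shadow} applies to $M_i\sm N(d_i)$. Since $d_i\in X$, we have $\omega(M_i\cap N(d_i))\le j-1$, so the inductive hypothesis applies to $M_i\cap N(d_i)$. Therefore
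  \[
    \chi(X)\le2\omega^{2k}+\bigl(\omega^{2k}+6\omega^{2k-1}\bigr)+(j-1)c=jc.\qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{tree}}
\label{proof_of_tree}

The preceding proof relies on the fact that the vertices whose lifetimes leave a piece of the path all lie in one bag. A piece of a tree can have any number of exits, so this fails for trees. Giving consecutive pieces different palettes would multiply the number of colours by a constant at each of the $\omega$ levels of the induction, which is too expensive.

Instead, we partition $V(G)$ into sets that we already know how to colour, and show that only polynomially many of them are in use at any node. The \defin{ply} of an indexed family of subtrees of $T$ is the largest number of its members that share a node. The following lemma is the standard greedy colouring of a family of subtrees.

\begin{lem}\label{ply}
  Let $T$ be an elimination tree of $G$, and let $X_1,\ldots,X_m\subseteq V(G)$ satisfy $\chi(X_i)\le c$ for each $i$. For each $i$, let $L_i$ be a subtree of $T$ that contains $T_v$ for every $v\in X_i$. If $L_1,\ldots,L_m$ has ply at most $p$, then $\chi(X_1\cup\cdots\cup X_m)\le pc$.
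\end{lem}

\begin{proof}
  Order the subtrees by non-decreasing depth of their tops. Every earlier subtree that meets $L_i$ contains the top of $L_i$, so there are at most $p-1$ of them. We can therefore greedily assign one of $p$ palettes to each index so that intersecting subtrees receive different palettes. By \ref{l_edge}, sets $X_i$ with the same palette are pairwise anticomplete. So $c$ colours per palette suffice.
\end{proof}

The next lemma will keep our skeleton small.

\begin{lem}\label{private}
  Let $T$ be a $k$-narrow elimination tree of a graph $G$ with $\omega(G)\le\omega$, let $t$ be a node, and let $Z\subseteq B_t$. Suppose that each $z\in Z$ has a node $p_z\in T_z$ such that $p_z\notin T_{z'}$ for every $z'\in Z\sm N[z]$. Then $|Z|<(\omega+1)^{k+1}$.
\end{lem}

\begin{proof}
  By the Erd\H{o}s--Szekeres bound \cite{erdos.szekeres}, every graph with at least $\binom{\omega+k+1}{k+1}$ vertices has a clique of size $\omega+1$ or a stable set of size $k+2$. This binomial coefficient is at most $(\omega+1)^{k+1}$. So, if the lemma fails, then $Z$ contains a stable set $S$ of size $k+2$.

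  At most one $z\in S$ has $p_z\preceq t$. Indeed, if $p_z\preceq p_{z'}\preceq t$ for distinct $z,z'\in S$, then $p_{z'}$ lies on the path from $z$ to $t$ and hence in $T_z$, contrary to the hypothesis. So there is a set $S'\subseteq S$ of size $k+1$ such that $p_z\not\preceq t$ for every $z\in S'$.

  Let $z\in S'$. Since $z\preceq t$, we have $p_z\ne z$. By \ref{l_leaf}, there is a vertex $q_z\in T_z\cap N(z)$ with $p_z\preceq q_z$.

  Now let $z,z'\in S'$ be distinct. Since $z'\preceq t$, the vertex $z'$ is not a descendant of $p_z$. The subtree $T_{z'}$ contains $z'$ and avoids $p_z$, so it contains no descendant of $p_z$. On the other hand, $T_{q_z}$ consists of descendants of $p_z$. Hence $T_{z'}\cap T_{q_z}=\emptyset$, and $q_z\notin N[z']$ by \ref{l_edge}. Also, $q_{z'}\in T_{z'}$ is not a descendant of $p_z$, so $q_z\not\preceq q_{z'}$. By symmetry, $q_z$ and $q_{z'}$ are incomparable, so they are distinct and non-adjacent.

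  Thus $\{zq_z:z\in S'\}$ is an induced matching of size $k+1$, and each of its edges meets $B_t$. This contradicts the assumption that $T$ is $k$-narrow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
  Let $g(k):=2k^2+8k$. We use induction on $k$. If $k=0$ or $\omega\le1$, then $G$ has no edges and the result is trivial. So assume that $k\ge1$, $\omega\ge2$, and $V(G)\ne\emptyset$. Let $T$ be a $k$-narrow elimination tree of $G$, and let
  \[
    r:=(\omega+1)^{k+1}.
  \]
  By Lemma~\ref{shadow}, \eqref{bag_bound}, and the inductive hypothesis,
  \begin{equation}\label{tree_shadow}
    \chi(T_d\sm N[d])\le s:=\omega^{2k}+(\omega+1)^{g(k-1)}\qquad\text{for every }d\in V(G).
  \end{equation}

  Working from the root downwards, we partition $T$ into subtrees called \defin{blocks}. The top of a block is a \defin{start}, and $C_x$ denotes the block with start $x$. Along the way we define a set $Z_x$ for each start $x$, we declare each vertex to be either \defin{covered} or \defin{free}, and we choose a node $p(v)\in T_v$ for each free vertex $v$.

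  The first start is the root of $T$. After that, as long as some node is not in a block, the next start is any such node whose parent is in a block. A start $x$ is processed in three steps.
  \begin{enumerate}[label=\arabic*.]
    \item If $x$ is the root, let $A_x:=\emptyset$. Otherwise, let $A_x$ be the set of free vertices that lie both in $B_x$ and in the block containing the parent of $x$. Let $Z_x$ be an inclusion-minimal subset of $A_x$ such that
    \begin{equation}\label{cover}
      B_t\cap A_x\ne\emptyset\quad\text{implies}\quad B_t\cap Z_x\ne\emptyset,\qquad\text{for every descendant $t$ of $x$.}
    \end{equation}
    Every vertex of $Z_x$ is a proper ancestor of $x$.

    \item Let $C_x$ be the smallest subtree of $T$ that contains $x$ and contains $p(z)$ for every $z\in Z_x$ with $x\preceq p(z)$.

    \item A \defin{guard at} a node $t$ is a pair $(y,z)$ such that $y$ is a start, $y\preceq t$, and $z\in Z_y\cap B_t$. The guards at each node of $C_x$ are now determined. For each $v\in C_x$, let
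    \[
      U(v):=\bigcup\{T_z:\text{$(y,z)$ is a guard at $v$ and $zv\notin E(G)$}\}.
    \]
    If $T_v\subseteq U(v)$, then $v$ is covered. Otherwise $v$ is free, and we choose $p(v)\in T_v\sm U(v)$.
  \end{enumerate}

  By the minimality of $Z_x$, each $z\in Z_x$ is the only member of $Z_x$ in the bag of some descendant of $x$. Since $Z_x\subseteq B_x$, Lemma~\ref{private} gives
  \begin{equation}\label{few_appointed}
    |Z_x|<r\qquad\text{for every start }x.
  \end{equation}
  In particular, $C_x$ has at most $r$ leaves, so it is the union of at most $r$ paths of $T$. By Lemma~\ref{normal}\ref{from_elim}, the vertices of each of these paths induce a subgraph of $G$ with induced matching pathwidth at most $k$. So Theorem~\ref{path} gives
  \begin{equation}\label{block_bound}
    \chi(C_x)\le6r\omega^{2k+1}\qquad\text{for every start }x.
  \end{equation}

  The guards form our skeleton. We first show that it is small at every node.

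  \begin{clm}\label{few_guards}
    For every node $t$, fewer than $2r$ starts occur as the first coordinate of a guard at $t$. Consequently, there are fewer than $2r^2$ guards at $t$.
  \end{clm}

  To prove Claim~\ref{few_guards}, let $x_0\prec x_1\prec\cdots\prec x_m$ be the starts that are ancestors of $t$. Then $Z_{x_0}=\emptyset$ and, for $i\ge1$, the set $Z_{x_i}$ consists of free vertices of $C_{x_{i-1}}$. Let $I$ be a set of indices, all of the same parity, such that $Z_{x_i}\cap B_t\ne\emptyset$ for each $i\in I$. Choose $z_i\in Z_{x_i}\cap B_t$ for each $i\in I$. These vertices lie in different blocks, so they are distinct. We check that the nodes $p(z_i)$ satisfy the hypothesis of Lemma~\ref{private}.

  Let $i,j\in I$ be such that $i<j$ and $z_iz_j\notin E(G)$. Since $j\ge i+2$ and $z_j\in C_{x_{j-1}}\cap B_t$, we have
  \[
    z_i\prec x_i\prec x_{i+1}\preceq z_j\preceq t.
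  \]
  Since $t\in T_{z_i}$, it follows that $z_j\in T_{z_i}$. So $(x_i,z_i)$ is a guard at $z_j$. Therefore $T_{z_i}\subseteq U(z_j)$, and hence $p(z_j)\notin T_{z_i}$.

  In the other direction, every node of $T_{z_j}$ is a descendant of $x_{i+1}$. If $p(z_i)$ were a descendant of $x_{i+1}$, then Step~2 would have put the whole path from $x_i$ to $p(z_i)$ into $C_{x_i}$. This path contains $x_{i+1}$, which is the start of a different block. Hence $p(z_i)\notin T_{z_j}$.

  Lemma~\ref{private} now gives $|I|<r$. Adding up the two parities proves the first part of Claim~\ref{few_guards}, and the second part follows from \eqref{few_appointed}.

  Next we colour the free vertices.

  \begin{clm}\label{free}
    The free vertices can be properly coloured with $12r^2\omega^{2k+1}$ colours.
  \end{clm}

  For each block $C$, let $F_C$ be the set of free vertices in $C$, and let $L_C:=C\cup\bigcup_{v\in F_C}T_v$. This is a subtree of $T$. Suppose that $t\in L_C\sm C$, so that $t\in T_v$ for some $v\in F_C$. Let $y$ be the first node outside $C$ on the path from $v$ to $t$. Then $y$ is a start whose parent is in $C$, and $v\in A_y\cap B_t$. By \eqref{cover}, some guard at $t$ has first coordinate $y$.

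  The start $y$ determines $C$, and $t$ itself lies in just one block. So, by Claim~\ref{few_guards}, the subtrees $L_C$ have ply at most $2r$. Claim~\ref{free} follows from \eqref{block_bound} and Lemma~\ref{ply}.

  It remains to colour the covered vertices. This is where we use the oldest-first rule.

  \begin{clm}\label{covered}
    The covered vertices can be properly coloured with $4r^3s$ colours.
  \end{clm}

  If $v$ is covered, then $U(v)\ne\emptyset$, so there is a guard $(y,z)$ at $v$ with $zv\notin E(G)$. Assign $v$ to an \defin{oldest} such guard, meaning one for which $y$ is closest to the root. For each start $y$ and each $z\in Z_y$, let $X_{y,z}$ be the set of vertices assigned to $(y,z)$. Then $X_{y,z}\subseteq T_z\sm N[z]$, so $\chi(X_{y,z})\le s$ by \eqref{tree_shadow}. Let $L_{y,z}$ be the union of $\{y\}$ and, over all $v\in X_{y,z}$, the path from $y$ to $v$ and the lifetime $T_v$. This is a subtree of $T$.

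  We show that every $t\in L_{y,z}$ has the following property:
  \begin{equation}\label{charge}
    \text{there is a guard $(y',z')$ at $t$ such that $(y,z)$ is a guard at $y'$.}
  \end{equation}
  First suppose that $t=y$, or that $t$ is on the path from $y$ to some $v\in X_{y,z}$. Since $T_z$ contains $y$ and all of $X_{y,z}$, it contains $t$. So $(y,z)$ is a guard at both $t$ and $y$, and \eqref{charge} holds with $(y',z'):=(y,z)$.

  Otherwise, $t\in T_v$ for some $v\in X_{y,z}$. Since $v$ is covered, there is a guard $(y',z')$ at $v$ with $z'v\notin E(G)$ and $t\in T_{z'}$. As $y'\preceq v\preceq t$, the pair $(y',z')$ is also a guard at $t$. Because $v$ was assigned to an oldest eligible guard, we have $y\preceq y'\preceq v$. Both $y$ and $v$ are in $T_z$, so $y'\in T_z$, and $(y,z)$ is a guard at $y'$. This proves \eqref{charge}.

  Now fix a node $t$. By Claim~\ref{few_guards}, there are fewer than $2r$ possibilities for $y'$ in \eqref{charge}, and there are fewer than $2r^2$ guards at each of them. So the subtrees $L_{y,z}$ have ply at most $4r^3$, and Claim~\ref{covered} follows from Lemma~\ref{ply}.

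  To finish, write $q:=\omega+1\ge3$, so that $r=q^{k+1}$. By Claims~\ref{free} and~\ref{covered},
  \begin{align*}
    \chi(G)&\le12q^{4k+3}+4q^{5k+3}+4q^{3k+3+g(k-1)}\\
    &\le8q^{5k+3}+4q^{g(k)-k-3},
  \end{align*}
  where we have used $q^k\ge3$ and $g(k)-g(k-1)=4k+6$. Since $k\ge1$, we have $5k+3\le g(k)-2$ and $k+3\ge4$. Therefore $\chi(G)\le\bigl(\tfrac89+\tfrac4{81}\bigr)q^{g(k)}\le q^{g(k)}$.
\end{proof}

\section{Conclusions}

The degree of the polynomial has to grow at least linearly with $k$. For each fixed $k\ge2$, Spencer's lower bound on Ramsey numbers \cite{spencer} gives graphs $G$ with clique number at most $\omega$, no stable set of size $k+1$, and $\Omega\bigl((\omega/\log\omega)^{(k+2)/2}\bigr)$ vertices. A single bag shows that $\pmu(G)\le k$, while $\chi(G)\ge|V(G)|/k$. So the degree in Theorem~\ref{path} is optimal up to a constant factor.

We do not know whether the same is true of Theorem~\ref{tree}. The free vertices need only $(\omega+1)^{O(k)}$ colours. The quadratic exponent comes entirely from the covered vertices, where decreasing $k$ by one costs a factor of $4r^3$. We expect that this loss can be avoided.

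\begin{conj}
  Every graph $G$ with $\tmu(G)\le k$ has $\chi(G)\le(\omega(G)+1)^{O(k)}$.
\end{conj}

One can also ask for more than bounded induced matching treewidth. A graph has \defin{sim-width} at most $k$ if it has a branch decomposition of its vertex set in which no cut is crossed by every edge of an induced matching of size $k+1$. Classes of bounded sim-width include those of bounded induced matching treewidth and those of bounded clique-width. Our proofs do not extend to them, because the vertices incident with the edges of a cut need not satisfy anything like \eqref{bag_bound}. The following statement would be a common generalization of Theorem~\ref{tree}, apart from its explicit exponent, and the result of Bonamy and Pilipczuk \cite{bonamy.pilipczuk} on clique-width.

\begin{conj}
  Every class of graphs of bounded sim-width is polynomially $\chi$-bounded.
\end{conj}

\end{document}
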